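# Hankel matrices on analytic tent spaces: a Nehari theorem for arbitrary pairs of spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the bounded Hankel forms on $X\times Y$, where $X$ and $Y$ are any two analytic tent spaces on the disc or the ball. The four exponents range over $(0,\infty]$, the two orders of smoothness are arbitrary, and so is the holomorphic symbol. The form is bounded if and only if a positive integral inequality of Carleson type holds. The proof rests on an estimate in which no norm appears, so it applies to every pair of spaces that are stable under molecular sums. As consequences, we describe all bounded Hankel matrices on $AT^q_p$, $1<p,q<\infty$, and show that the Hilbert matrix controls all generalized Hilbert matrices of Carleson measures. Finally, we prove that the Hilbert matrix has norm exactly $\pi/\sin(\pi(1/p+1/q))$ for the radial norm of $AT^q_p$ when $1/p+1/q<1$ and $q\ge p(p-1)$.

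## 1. Introduction

The Hilbert matrix $\mathcal H=(1/(n+k+1))_{n,k\ge0}$ is the best known Hankel matrix. Every function $b(z)=\sum b_nz^n$ analytic in the unit disc $\mathbb D$ generates such a matrix, and with it the operator
$$\mathcal H_b(f)(z)=\sum_{n\ge0}\Big(\sum_{k\ge0}\overline{b_{n+k}}\,\widehat f(k)\Big)z^n,$$
defined at least on polynomials. The Hilbert operator corresponds to $b(z)=\frac1z\log\frac1{1-z}$. The generalized Hilbert operator $\mathcal H_\mu$ of a finite positive measure $\mu$ on $[0,1)$ corresponds to $b(z)=\int(1-tz)^{-1}d\mu(t)$.

Aguilar-Hernández, Galanopoulos and de la Rosa [1] studied these two examples on the analytic tent spaces $AT^q_p$, $1<p,q<\infty$, which can be normed by
$$\rho_{p,q}(f)=\Big(\int_0^{2\pi}\Big(\int_0^1|f(re^{i\theta})|^p\,dr\Big)^{q/p}\frac{d\theta}{2\pi}\Big)^{1/q}.$$
For $1/p+1/q<1$ and $p>2$, they proved that $\mathcal H_\mu$ is bounded exactly when $\mu$ is a Carleson measure, that is, $\mu([t,1))\lesssim1-t$. They also obtained the lower estimate $\pi/\sin(\pi(1/p+1/q))$ for the norm of $\mathcal H$, and conjectured that it is the correct upper estimate. Their arguments depend on a positive measure carried by one radius. The general question behind their work is Nehari's: *which Hankel matrices are bounded from one given space to another?*

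By duality, this is a question about the bilinear form $\langle fg,b\rangle$. The identity $(fg)'=fg'+f'g$ splits the form into two paraproducts, each governed by a Carleson type condition. These conditions are therefore sufficient. Their necessity is the difficult part, because the two paraproducts might cancel.

For Hardy spaces the problem is solved by factorization [14, 8]. Cohn and Verbitsky [6] brought the factorization of tent spaces into the subject. Many pairs in which one space has negative smoothness are also understood; see [19, 4, 17], and [21] for two tent spaces of negative smoothness. For the Dirichlet space, Arcozzi, Rochberg, Sawyer and Wick [2] ruled out cancellation by means of capacitary extremals. See also [5], and the real variable theorem of Maz'ya and Verbitsky [13]. The authors of [2] asked for an underlying reason why such different arguments lead to the same answer.

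We give such a reason on the ball: cancellation is impossible for *any* two spaces whose norms are determined, in a stable way, by the size of a derivative.

Let $\mathbb B$ be the unit ball of $\mathbb C^d$, $d\ge1$. Let $\mathcal A$ be the space of functions holomorphic near $\overline{\mathbb B}$, and let $R=\sum z_j\partial_j$. We write
$$\delta_z=1-|z|^2,\qquad [z,w]=|1-\langle z,w\rangle|,\qquad \psi_w(z)=\frac{\delta_w}{1-\langle z,w\rangle},\qquad \omega_w=|\psi_w|,$$
$$d\tau=\delta^{-d-1}dV,\qquad D^kf(z)=\delta_z^k\sum_{j=0}^k|R^jf(z)|.$$
For $\xi\in\partial\mathbb B$ put $\Gamma(\xi)=\{z:[z,\xi]<2\delta_z\}$. For $0<p,q\le\infty$ and $s\in\mathbb R$, let
$$\|u\|_{T^q_{p,s}}=\Big(\int_{\partial\mathbb B}\Big(\int_{\Gamma(\xi)}|\delta^{-s}u|^p\,d\tau\Big)^{q/p}d\xi\Big)^{1/q}.$$
As usual, we take suprema if $p=\infty$. If $p<q=\infty$, we take the $p$-th root of the Carleson norm of $|\delta^{-s}u|^p\delta^d\,d\tau$.

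The analytic tent space $AT^q_{p,s}$ has quasi-norm $\|D^kf\|_{T^q_{p,s}}$, where $k>s$ is any nonnegative integer. This scale contains the Hardy, Bergman, Besov, Dirichlet, Bloch, Lipschitz and Korenblum spaces, as well as $BMOA$. For $d=1$ we have $AT^q_p=AT^q_{p,-1/p}$.

Fix a maximal $1$-separated set $Z$ in the Bergman metric, whose balls we denote by $B(w,r)$. Fix a Borel partition $(Q_w)_{w\in Z}$ of $\mathbb B$ with $B(w,1/2)\subset Q_w\subset B(w,1)$, and an integer $k\ge1$. An *$L$-molecule at $w$* is a function $\phi\in\mathcal A$ such that
$$|R^j\phi|\le\delta_w^{-j}\,\omega_w^L\quad\text{on }\mathbb B,\qquad 0\le j\le k.$$
Put $a_w(f)=\sup_{Q_w}D^kf$. We call a quasi-normed space $X\supset\mathcal A$ *$k$-admissible* if there are $L$ and $C$ such that
$$\Big\|\sum_wa_w(f)\phi_w\Big\|_X\le C\|f\|_X$$
for every $f\in\mathcal A$ and every finite sum in which each $\phi_w$ is an $L$-molecule at $w$. This is a molecular estimate in the sense of Frazier and Jawerth [11].

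**Proposition 1.1.** *Let $0<p,q\le\infty$ and $s\in\mathbb R$. Then $AT^q_{p,s}$ is $k$-admissible for every positive integer $k>s$.*

For $\kappa>0$, let $\langle\cdot,\cdot\rangle_\kappa$ be the inner product with reproducing kernel $(1-\langle z,w\rangle)^{-\kappa}$. Through homogeneous expansions, $\langle h,b\rangle_\kappa$ is defined for every $h\in\mathcal A$ and every holomorphic $b$. Hankel matrices correspond to $d=\kappa=1$. Our main result is the following.

**Theorem 1.2.** *Let $X$ and $Y$ be $k$-admissible and let $\kappa>0$. There is $m_0$ such that, for every integer $m\ge m_0$ and every holomorphic $b$ on $\mathbb B$, the following assertions are equivalent.*

(i) *$|\langle fg,b\rangle_\kappa|\le C\|f\|_X\|g\|_Y$ for all $f,g\in\mathcal A$.*

(ii) *For all $f,g\in\mathcal A$,*
$$\int_{\mathbb B}\big(|f|\,D^kg+|g|\,D^kf\big)\,D^mb\;\delta^\kappa\,d\tau\le C\|f\|_X\|g\|_Y.$$

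*The best constants are comparable, uniformly in $b$.*

No relation between $X$ and $Y$ is assumed. They need not be locally convex, separable or rotation invariant.

Some hypothesis on the spaces is necessary. Take $d=\kappa=1$, $X=Y=H^\infty$ and $b=1/(1-z)$. The form is $f(1)g(1)$, so (i) holds. However, (ii) fails for $f=1$ and $g=(1-rz)^i$ as $r\to1$.

In the reflexive range, (ii) becomes a pair of Carleson embeddings.

**Corollary 1.3.** *Let $X=AT^{q_1}_{p_1,s_1}$ and $Y=AT^{q_2}_{p_2,s_2}$, with $1<p_i,q_i<\infty$ and $s_i\in\mathbb R$. For $m$ large, (i) holds if and only if*
$$\|f\,D^mb\|_{T^{q_2'}_{p_2',\,d-\kappa-s_2}}\le C\|f\|_X,\qquad \|g\,D^mb\|_{T^{q_1'}_{p_1',\,d-\kappa-s_1}}\le C\|g\|_Y\qquad(f,g\in\mathcal A).$$

On the spaces considered in [1], one condition with one derivative is enough.

**Corollary 1.4.** *Let $1<p,q<\infty$ and let $b$ be analytic in $\mathbb D$. Then $\mathcal H_b$ extends to a bounded operator on $AT^q_p$ if and only if*
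$$\rho_{p',q'}(g\,b')\le C\big(|g(0)|+\rho_{p',q'}(g')\big),\qquad g\in\mathcal A.\tag{1.1}$$

Condition (ii) is monotone in $D^mb$. This explains why the Carleson condition on $\mu$ reappears on so many spaces.

**Corollary 1.5.** *Let $X,Y$ be $k$-admissible spaces on $\mathbb D$ such that the form $\int_0^1fg\,dt$ of the Hilbert matrix is bounded on $X\times Y$. Then $\int_0^1fg\,d\mu$ is bounded on $X\times Y$ for every Carleson measure $\mu$ on $[0,1)$. The Carleson condition is also necessary if $\|\psi_r^L\|_X\|\psi_r^L\|_Y\lesssim1-r$ for some $L>0$ and all $0\le r<1$.*

Our last result, whose proof is independent of the others, concerns the conjecture of [1]. For Hardy and Bergman spaces the exact norm was found in [9, 10, 3].

**Theorem 1.6.** *Let $1<p,q<\infty$, $1/p+1/q<1$ and $q\ge p(p-1)$. With respect to $\rho_{p,q}$,*
$$\|\mathcal H\|_{AT^q_p\to AT^q_p}=\frac{\pi}{\sin\big(\pi(\frac1p+\frac1q)\big)}.$$

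The last hypothesis is automatic when $p\le2$, which is the range left open for $\mathcal H$ in [1].

The proof of Theorem 1.2 has two steps. First, an exact random factorization proves the required estimate with $|f|$ replaced by a square function. Then we treat the points where $f$ is much larger than its square function. There we cut $f$ along the level sets of a running maximum, and every error is of the kind controlled in the first step. Cutting along level sets goes back to Maz'ya's truncation method, and separating the two test functions is the strategy of [2]. Here neither capacities nor extremal functions are needed.

Section 2 collects the background. Section 3 proves all the results except Theorem 1.6, which is proved in Section 4. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the fixed parameters, and $A\asymp B$ if also $B\lesssim A$.

## 2. Preliminary definitions and results

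### 2.1. Geometry of the ball

The standard facts used here can be found in [20]. For $z,w,u\in\overline{\mathbb B}$,
$$\delta_z\le2[z,w],\qquad|z-w|^2\le2[z,w],\qquad[z,u]\le2[z,w]+2[w,u].\tag{2.1}$$
In particular $\omega_w\le2$. Since $[z,w]=\delta_w/\omega_w(z)$, it follows that
$$[z,u]\lesssim\frac{[w,u]}{\omega_w(z)}\quad\text{for all }u,\qquad\qquad [w,u]\lesssim\frac{[z,u]}{\omega_w(z)}\quad\text{if }\delta_w\le2\delta_u.\tag{2.2}$$
For $u\in B(w,2)$ we have $\delta_u\asymp\delta_w$ and $[z,u]\asymp[z,w]$. The balls $B(w,2)$, $w\in Z$, have bounded overlap, and $\tau(Q_w)\asymp1$.

**Lemma A** ([15, Lemma 2.5]). *If $t>d$ and $0\le B<t<A$, then*
$$\int_{\mathbb B}\frac{\delta_z^t\,d\tau(z)}{[z,w]^A[z,y]^B}\lesssim\frac{\delta_w^{t-A}}{[w,y]^B}.$$

Let $Z_j=\{w\in Z:2^{-j-1}<\delta_w\le2^{-j}\}$, $j\ge0$. These sets are finite. We write $j(w)=j$ for $w\in Z_j$. The Forelli–Rudin estimates on the ball and on spheres give, for $\varepsilon>0$,
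$$\sum_{w\in Z}\Big(\frac{\delta_z}{[z,w]}\Big)^{\varepsilon}\omega_w(z)^{d+1}\lesssim1,\qquad\qquad\sum_{w\in Z_j}\omega_w(z)^{d+1}\lesssim1.\tag{2.3}$$

### 2.2. Tent spaces

Different integers $k>s$, $k\ge0$, give equivalent quasi-norms on $AT^q_{p,s}$; see [16, 18]. For $1<p,q<\infty$, the dual of $T^q_{p,s}$ is $T^{q'}_{p',-s}$ under the pairing $\int u\bar v\,\delta^d d\tau$ [7]. The dual of $AT^q_p$ is $AT^{q'}_{p'}$ under the Bergman pairing [18]. We also need the following inequality of Luecking.

**Lemma B** ([12]; see [18] for the ball). *Let $0<p,q<\infty$ and $\lambda>d\max\{1,p/q\}$. For every positive measure $\mu$ on $\mathbb B$,*
$$\int_{\partial\mathbb B}\Big(\int_{\mathbb B}\omega_z(\xi)^\lambda\,d\mu(z)\Big)^{q/p}d\xi\lesssim\int_{\partial\mathbb B}\mu(\Gamma(\xi))^{q/p}\,d\xi.$$

### 2.3. Molecules

An $N$-molecule $\phi$ at $w$ is called *smooth* if
$$|\phi(z)-\phi(z')|\le\Big(\frac{[z,z']}{\delta_w}\Big)^{1/2}\big(\omega_w(z)^N+\omega_w(z')^N\big),\qquad z,z'\in\mathbb B.$$
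Since $\omega_w\le2$, a molecule of higher order is a bounded multiple of one of lower order, and the same holds for smooth molecules.

**Lemma 2.1.** *Let $u\in Q_w$. Suppose $\Phi$ is analytic in $\mathbb D$ and $|\Phi^{(j)}(\zeta)|\lesssim\delta_u^N|1-\zeta|^{-N-j}$ for $0\le j\le k$. Then $\phi(z)=\Phi(\langle z,u\rangle)$ is a bounded multiple of a smooth $N$-molecule at $w$.*

*Proof.* The bounds for $R^j\phi$ follow from (2.1). Put $x=|\langle z-z',u\rangle|/[z,u]$. Using the bound for $\Phi'$ if $x\le1/2$, and the bound for $\Phi$ otherwise, we get
$$|\phi(z)-\phi(z')|\lesssim\min\{1,x\}\big(\omega_u(z)^N+\omega_u(z')^N\big).$$
By (2.1),
$$|\langle z-z',u\rangle|\le|z-z'||u-z|+|\langle z-z',z\rangle|\le2[z,z']^{1/2}[z,u]^{1/2}+3[z,z'].$$
Hence $\min\{1,x\}\lesssim([z,z']/[z,u])^{1/2}\lesssim([z,z']/\delta_w)^{1/2}$. ∎

For $t>0$, the operator $P_{t,j}=\prod_{i=0}^{j-1}\big(1+\frac{R}{t+i}\big)$ satisfies
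$$P_{t,j}(1-\langle\cdot,u\rangle)^{-t}=(1-\langle\cdot,u\rangle)^{-t-j}.\tag{2.4}$$
Let $f\in\mathcal A$ and $N>d$. Apply the weighted Bergman reproducing formula to $P_{N,k}f$ and invert $P_{N,k}$. This gives
$$f=\sum_{w\in Z}f_w,\qquad f_w=c_{N,k}\int_{Q_w}\delta_u^k\,P_{N,k}f(u)\,\psi_u^N\,d\tau(u).\tag{2.5}$$
By Lemma 2.1, $f_w$ is $Ca_w(f)$ times a smooth $N$-molecule at $w$.

## 3. Proofs

### 3.1. Proof of Proposition 1.1

We prove slightly more. Let $u\ge0$, and suppose that $0\le a_w\lesssim\|u\|_{L^p(B(w,2),\tau)}$. We claim that, for $L$ large, every finite sum $F=\sum a_w\phi_w$ of $L$-molecules satisfies
$$\|D^kF\|_{T^q_{p,s}}\lesssim\|u\|_{T^q_{p,s}}.\tag{3.1}$$
By subharmonicity, this applies to $u=D^kf$ and $a=a(f)$.

Put $\varepsilon=(k-s)/2$, $\lambda=L-k-d-1+s$ and $\tilde u=\delta^{-s}u$. We have $D^kF\lesssim\sum a_w(\delta_z/\delta_w)^k\omega_w^L$, so (2.3) yields
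$$\delta_z^{-s}D^kF(z)\lesssim\sup_w\,a_w\delta_w^{-s}\Big(\frac{\delta_z}{[z,w]}\Big)^\varepsilon\omega_w(z)^\lambda.\tag{3.2}$$
For $z\in\Gamma(\xi)$ we have $[z,w]\gtrsim\delta_z+[\xi,w]$. Also, each dyadic layer of $\Gamma(\xi)$ has bounded $\tau$-measure.

Suppose first that $p,q<\infty$. Raise (3.2) to the power $p$ and replace the supremum by a sum. We obtain
$$\int_{\Gamma(\xi)}(\delta^{-s}D^kF)^p\,d\tau\lesssim\sum_w(a_w\delta_w^{-s})^p\omega_w(\xi)^{\lambda p}\lesssim\int_{\mathbb B}\tilde u(z)^p\omega_z(\xi)^{\lambda p}\,d\tau(z),$$
and Lemma B gives (3.1).

If $p=\infty$, the supremum of (3.2) over $\Gamma(\xi)$ is at most $C\sup_z\tilde u(z)\omega_z(\xi)^\lambda$. This settles $q=\infty$. For $q<\infty$ and $\lambda\ge2d/q$, its $(q/2)$-th power is dominated by the Hardy–Littlewood maximal function of $(\sup_{\Gamma(\cdot)}\tilde u)^{q/2}$. The maximal theorem in $L^2$ gives (3.1).

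Finally, let $p<q=\infty$. For any $\eta>0$, the Carleson norm of a measure $\mu$ is comparable to $\sup_y\int\delta_y^\eta[z,y]^{-d-\eta}d\mu(z)$. Take $\eta=\varepsilon p/2$. By (3.2) and Lemma A,
$$\int_{\mathbb B}\frac{(\delta_z^{-s}D^kF)^p\,\delta_z^d}{[z,y]^{d+\eta}}\,d\tau\lesssim\sum_w\frac{(a_w\delta_w^{-s})^p\,\delta_w^d}{[w,y]^{d+\eta}}\lesssim\int_{\mathbb B}\frac{\tilde u^p\,\delta_z^d}{[z,y]^{d+\eta}}\,d\tau.$$
This proves (3.1) in the remaining case. ∎

### 3.2. A random factorization

No function space appears in this subsection or the next. Fix an integer $L>d$ and a linear functional $\Lambda$ on $\mathcal A$. For bounded nonnegative sequences $a,c$ on $Z$, let
$$\|\Lambda\|_{a,c}=\sup|\Lambda(FG)|,$$
where $F=\sum a_w\phi_w$ and $G=\sum c_v\tilde\phi_v$ run over finite sums of $L$-molecules. We also put
$$S_a(z)=\Big(\sum_wa_w^2\,\omega_w(z)^{2L}\Big)^{1/2},\qquad\lambda_v=\sup\{|\Lambda(\phi)|:\phi\text{ is a }2L\text{-molecule at }v\}.$$

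**Lemma 3.1.** *We have*
$$\sum_v\lambda_v\big(c_vS_a(v)+a_vS_c(v)\big)\lesssim\|\Lambda\|_{a,c}.$$

*Proof.* By symmetry and monotone convergence, it suffices to treat the first term, with $a\ne0$ and $c$ finitely supported. Let $(\epsilon_w)$ be independent random signs, and put $F=\sum\epsilon_wa_w\psi_w^L$.

For each $v$, give the space of polynomials of degree at most $L$ the norm
$$\|h\|_v=\max_{0\le j\le k}\,\sup_{z\in\mathbb B}\,\delta_v^j\,\omega_v(z)^L|R^jh(z)|.$$
This space contains
$$h_{v,w}(z)=\frac{\psi_w(v)^L}{\psi_w(z)^L}=\Big(\frac{1-\langle z,w\rangle}{1-\langle v,w\rangle}\Big)^L.$$
By (2.2) and $\delta_v\le2[v,w]$, we have $\|h_{v,w}\|_v\lesssim1$.

We use the classical dual form of Khintchine's inequality. For scalars $(x_w)$ there is a random variable $H$ with $\mathbb E(\epsilon_wH)=x_w$ for all $w$ and $\|H\|_\infty\lesssim\|x\|_{\ell^2}$. This follows from $\|y\|_{\ell^2}\lesssim\mathbb E|\sum y_w\epsilon_w|$ and the Hahn–Banach theorem.

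Apply this to each coordinate in an Auerbach basis for $\|\cdot\|_v$. Since the dimension does not depend on $v$, we obtain a random polynomial $H_v$ such that
$$\mathbb E(\epsilon_wH_v)=a_w\overline{\psi_w(v)}^{\,L}h_{v,w},\qquad\|H_v\|_v\lesssim S_a(v)\ \text{ for every choice of signs}.$$
Consequently $\mathbb E(FH_v)$ is the *constant* function $S_a(v)^2$.

Choose any $2L$-molecules $\phi_v$, rotated so that $\Lambda(\phi_v)\ge0$, and put
$$G=\sum_vc_v\,\frac{\phi_vH_v}{S_a(v)}.$$
By the Leibniz rule, $\phi_vH_v/S_a(v)$ is a bounded multiple of an $L$-molecule at $v$. Hence $|\Lambda(FG)|\lesssim\|\Lambda\|_{a,c}$ for every choice of signs. On the other hand,
$$\mathbb E\,\Lambda(FG)=\sum_vc_vS_a(v)\Lambda(\phi_v).$$
Taking the supremum over the $\phi_v$ completes the proof. ∎

### 3.3. The main estimate

We now replace the square function by the function itself.

**Proposition 3.2.** *Let $N=4L+d+2$, $f\in\mathcal A$ and $a=a(f)$. Let $c\ge0$ be finitely supported, and let $\phi_v$ be smooth $N$-molecules. Then*
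$$\sum_vc_v\,|\Lambda(\phi_v)|\,\sup_{Q_v}|f|\lesssim\|\Lambda\|_{a,c}.$$

*Proof.* We use the decomposition (2.5). Define
$$\alpha_j(z)=\Big(\sum_{w\in Z_j}a_w^2\omega_w(z)^{2L}\Big)^{1/2},\qquad\beta_j=\sum_{i\le j}2^{(i-j)/2}\alpha_i,\qquad B_j^2=\sum_{i\le j}\beta_i^2.$$
Young's inequality gives $B_j^2\lesssim\sum_{i\le j}\alpha_i^2\le S_a^2$.

**Step 1. Partial sums.** Let $F=\sum\theta_wf_w$ with $|\theta_w|\le1$. Write $\Delta_iF=\sum_{w\in Z_i}\theta_wf_w$ and $F^{[j]}=\sum_{i\le j}\Delta_iF$. From (2.3) and smoothness, for $0\le l\le k$,
$$|R^l\Delta_iF|\lesssim2^{il}\alpha_i,\qquad|\Delta_iF(z)-\Delta_iF(z')|\lesssim(2^i[z,z'])^{1/2}\big(\alpha_i(z)+\alpha_i(z')\big).\tag{3.3}$$
Let $w\in Z_j$, $i\le j$ and $z\in\mathbb B$. By (2.2),
$$\omega_w(z)^L\alpha_i(z)\lesssim\alpha_i(w)\lesssim\omega_w(z)^{-L}\alpha_i(z).\tag{3.4}$$
Since $2^i[z,w]\le2^{i-j}/\omega_w(z)$, we deduce that
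$$\sum_{i\le j}|\Delta_iF(z)-\Delta_iF(w)|\lesssim\omega_w(z)^{-L-1}\min\{\beta_j(z),\beta_j(w)\}.\tag{3.5}$$
Similarly, $\delta_w^l|R^lF^{[j]}(z)|\lesssim\omega_w(z)^{-L}\beta_j(w)$ for $1\le l\le k$. Thus, if $\phi$ is an $N$-molecule at $w$, the product $\phi\,(F^{[j]}-F^{[j]}(w))$ is $CS_a(w)$ times a $2L$-molecule. Therefore
$$\big|\Lambda(\phi F^{[j]})-F^{[j]}(w)\Lambda(\phi)\big|\lesssim\lambda_wS_a(w).\tag{3.6}$$
The same estimates hold for sums $G=\sum\theta_vc_v\phi_v$, with $c$ in place of $a$.

**Step 2. The level sets.** Let $v\in Z_j$ and $z\in Q_v$. By (2.3),
$$|f(z)-f^{[j]}(z)|\lesssim S_a(v)\sum_{\delta_w\le\delta_v}\omega_w(v)^{d+2}\lesssim S_a(v).$$
Together with (3.5), this gives $\sup_{Q_v}|f|\le|f^{[j]}(v)|+CS_a(v)$.

Put $f^{[-1]}=0$ and introduce the running maximum
$$M_j(z)=\max_{-1\le i\le j}\operatorname{Re}f^{[i]}(z),\qquad M(w)=M_{j(w)}(w).$$
By Lemma 3.1, and since we can argue in the same way for $-f$ and $\pm if$, it is enough to prove that
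$$\sum_vc_v|\Lambda(\phi_v)|M(v)\lesssim\|\Lambda\|_{a,c}.$$

Let $\eta\in(0,1)$ be a small constant, to be fixed in Step 3. For $n\in\mathbb Z$, put
$$V_n=\{v\in\operatorname{supp}c:\ 2^{n+2}\le M(v)<2^{n+3},\ S_a(v)\le\eta2^n\}.$$
A point of $\operatorname{supp}c$ outside every $V_n$ satisfies $M(v)\le8S_a(v)/\eta$, so such points are covered by Lemma 3.1. It remains to show that
$$\sum_n2^n\sum_{v\in V_n}c_v|\Lambda(\phi_v)|\lesssim\|\Lambda\|_{a,c}.\tag{3.7}$$

Let $\chi(x)=\max\{0,1-|2x-3|\}$ and $\chi_n(x)=\chi(2^{-n}x)$. The function $\chi_n$ is supported in $[2^n,2^{n+1}]$, has Lipschitz constant $2^{1-n}$, and has integral $2^{n-1}$. Choose $J$ with $j(v)\le J$ on $\operatorname{supp}c$, and define
$$F_n=\sum_{j(w)\le J}\chi_n(M(w))f_w,\qquad G_n=\sum_{v\in V_n}\theta_vc_v\phi_v.$$
Here the unimodular $\theta_v$ are chosen so that $\theta_vF_n^{[j(v)]}(v)\Lambda(\phi_v)\ge0$.

**Step 3. $F_n$ is large on $V_n$.** We claim that
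$$\operatorname{Re}F_n^{[l]}(v)\ge2^{n-2},\qquad v\in V_n\cap Z_l.\tag{3.8}$$
Write $x_j=\operatorname{Re}f^{[j]}(v)$ and $m_j=M_j(v)$. Then $0\le m_j-m_{j-1}\le|x_j-x_{j-1}|\lesssim\alpha_j(v)$. By (3.5),
$$|M(w)-m_{j-1}|\lesssim\omega_w(v)^{-L-1}\beta_j(v),\qquad w\in Z_j.$$
Replace $\chi_n(M(w))$ by $\chi_n(m_{j-1})$ in $F_n^{[l]}(v)$. By (2.3), the error is at most a constant times
$$2^{-n}\sum_{j\le l}\beta_j(v)\sum_{w\in Z_j}a_w\omega_w(v)^{N-L-1}\lesssim2^{-n}\sum_{j\le l}\beta_j(v)\alpha_j(v)\lesssim\eta^22^n.$$
Hence
$$\operatorname{Re}F_n^{[l]}(v)=\sum_{j=0}^l\chi_n(m_{j-1})(x_j-x_{j-1})+O(\eta^22^n).$$

Put $y_j=x_j-m_j$, so that $y_{-1}=0$. Summation by parts gives
$$\sum_{j=0}^l\chi_n(m_{j-1})(y_j-y_{j-1})=\chi_n(m_l)y_l-\sum_{j=0}^l\big(\chi_n(m_j)-\chi_n(m_{j-1})\big)y_j=0.$$
Indeed, $\chi_n(m_l)=0$, and $m_j\ne m_{j-1}$ forces $y_j=0$. This is the computation that underlies the Azéma–Yor martingales.

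We may therefore replace $x_j-x_{j-1}$ by $m_j-m_{j-1}$. The result is a Riemann sum for $\int_0^{m_l}\chi_n=2^{n-1}$, with error $O(2^{-n}\sum_j\alpha_j(v)^2)$. Thus $\operatorname{Re}F_n^{[l]}(v)=2^{n-1}+O(\eta^22^n)$, and (3.8) follows for $\eta$ small.

**Step 4. $G_n$ is small at the centres of $F_n$.** We claim that
$$|G_n^{[j-1]}(w)|\lesssim S_c(w)\qquad\text{if }w\in Z_j\text{ and }\chi_n(M(w))\ne0.\tag{3.9}$$
Let $v\in V_n\cap Z_i$ with $i<j$. Then $M_i(v)\ge2^{n+2}$, whereas $M_i(w)\le M(w)\le2^{n+1}$. Apply (3.5) and (3.4) with centre $v$ and $z=w$. We get
$$\beta_i(w)\gtrsim2^n\omega_v(w)^{L+1},\qquad B_i(w)\lesssim\omega_v(w)^{-L}S_a(v)\le2^n\omega_v(w)^{-L}.$$
It follows that
$$\omega_v(w)^{3L+1}\lesssim\gamma_i:=\frac{2^n\beta_i(w)}{4^n+B_i(w)^2}.$$
With $B_{-1}=0$, a telescoping sum shows that
$$\sum_i\gamma_i^2\le\sum_i\Big(\frac{4^n}{4^n+B_{i-1}(w)^2}-\frac{4^n}{4^n+B_i(w)^2}\Big)\le1.$$
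By (2.3) and the Cauchy–Schwarz inequality,
$$|G_n^{[j-1]}(w)|\lesssim\sum_{i<j}\gamma_i\sum_{v\in Z_i}c_v\omega_v(w)^{L+d+1}\lesssim\sum_i\gamma_i\Big(\sum_{v\in Z_i}c_v^2\omega_v(w)^{2L}\Big)^{1/2}\le S_c(w).$$
This proves (3.9).

**Step 5. Summation.** Order the terms of the product by scale:
$$F_nG_n=\sum_{v\in V_n}\theta_vc_v\phi_vF_n^{[j(v)]}+\sum_{j(w)\le J}\chi_n(M(w))f_wG_n^{[j(w)-1]}.$$
Apply $\Lambda$. By (3.6) and (3.8), the real part of the first sum is at least
$$\sum_{v\in V_n}c_v\big(2^{n-2}|\Lambda(\phi_v)|-C\lambda_vS_a(v)\big).$$
For the second sum, use (3.6) for $G_n$ with the terms of scale $j(w)$ deleted, and then (3.9). Its modulus is at most $C\sum_w\chi_n(M(w))a_w\lambda_wS_c(w)$.

Only finitely many $V_n$ are nonempty, they are disjoint, and $\sum_n\chi_n\le1$. By Lemma 3.1, the left side of (3.7) is therefore at most
$$4\Big|\sum_n\Lambda(F_nG_n)\Big|+C\|\Lambda\|_{a,c}.$$
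Finally, with independent signs $\epsilon_n$,
$$\sum_n\Lambda(F_nG_n)=\mathbb E\,\Lambda\Big(\Big(\sum_n\epsilon_nF_n\Big)\Big(\sum_n\epsilon_nG_n\Big)\Big).$$
The two factors are finite sums of $L$-molecules with coefficients at most $Ca_w$ and $Cc_v$. The last expression is thus $O(\|\Lambda\|_{a,c})$, which proves (3.7). ∎

### 3.4. Proof of Theorem 1.2

Choose an integer $L>d$ that works in the admissibility of both spaces. Put $m_0=N=4L+d+2$ and $\Lambda(h)=\langle h,b\rangle_\kappa$. For $f,g\in\mathcal A$, write $a=a(f)$ and $c=a(g)$.

**(i) implies (ii).** For $u\in Q_v$ and $0\le j\le m$, consider
$$\phi=\delta_u^{\kappa+m}R^j(1-\langle\cdot,u\rangle)^{-\kappa}.$$
By Lemma 2.1, applied with order $\kappa+m\ge N$, this is a bounded multiple of a smooth $N$-molecule at $v$. Moreover $\Lambda(\phi)=\delta_u^{\kappa+m}\overline{R^jb(u)}$. Choose $u$ and $j$ almost optimally for each $v$. For every finitely supported $c'\ge0$, Proposition 3.2 gives
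$$\sum_vc'_v\,\sup_{Q_v}\big(|f|\,\delta^\kappa D^mb\big)\lesssim\|\Lambda\|_{a,c'}.\tag{3.10}$$
If $c'\le c$, admissibility and (i) bound the right side by a multiple of $C\|f\|_X\|g\|_Y$. Letting $c'$ increase to $c$ bounds the first half of the integral in (ii). The second half follows by symmetry.

**(ii) implies (i).** Put $d\mu_b=D^mb\,\delta^\kappa d\tau$, and fix an integer $l>\max\{k,d\}$. By (2.4) and the orthogonality of homogeneous polynomials, for $h\in\mathcal A$,
$$\Lambda(h)=C'\lim_{r\to1}\int_{|z|<r}P_{\kappa+m,2l}h\;\overline{P_{\kappa,m}b}\;\delta^{\kappa+m+2l}\,d\tau.$$
Hence $|\Lambda(fg)|\lesssim\int D^{2l}(fg)\,d\mu_b$. Define
$$a^*(z)=\sup_wa_w\omega_w(z)^L,\qquad a^{**}(z)=\sup_wa_w\Big(\frac{\delta_z}{[z,w]}\Big)^k\omega_w(z)^L,$$
and define $c^*,c^{**}$ in the same way. Differentiating (2.5) gives
$$D^jf(z)\lesssim\sum_wa_w\Big(\frac{\delta_z}{[z,w]}\Big)^j\omega_w(z)^N.$$
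By (2.3), $D^jf\lesssim a^*$ for $1\le j\le 2l$, and $D^jf\lesssim a^{**}$ for $k<j\le2l$. The Leibniz rule now yields
$$D^{2l}(fg)\lesssim\sum_{j=0}^{2l}D^jf\,D^{2l-j}g\lesssim(|f|+a^*)\,c^{**}+(|g|+c^*)\,a^{**}.$$

By symmetry we only estimate the integral of the first term. By monotone convergence, we may restrict the suprema to a finite subset of $Z$. On that set form $F=\sum\epsilon_wa_w\psi_w^L$ and $G=\sum\epsilon'_wc_w\psi_w^L$, with all signs independent.

By convexity, the mean of a seminorm of a random sum dominates the seminorm of each term. Thus $a^*\le\mathbb E|F|$ and, using (2.4), $c^{**}\lesssim\mathbb E\,D^kG$. From (ii) and admissibility,
$$\int(|f|+a^*)c^{**}\,d\mu_b\lesssim\mathbb E\int(|f|+|F|)\,D^kG\,d\mu_b\lesssim C\|f\|_X\|g\|_Y.$$
This proves (i). ∎

### 3.5. Proof of Corollary 1.3

The two embeddings imply (ii) by tent space duality.

Conversely, assume (i). Let $0\le u\in T^{q_2}_{p_2,s_2}$ have compact support, and put $c'_v=\int_{Q_v}u\,d\tau$. By Hölder's inequality, (3.1) applies to $c'$. Thus (3.10) gives
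$$\int_{\mathbb B}|f|\,u\,D^mb\;\delta^\kappa\,d\tau\lesssim C\|f\|_X\|u\|_{T^{q_2}_{p_2,s_2}}.$$
Duality yields the first embedding, and the second follows by symmetry. ∎

### 3.6. Proof of Corollary 1.4

Let $X=AT^q_p$, $T=T^{q'}_{p',1/p}$ and $Y=AT^{q'}_{p',1/p}$. Then
$$\|g\|_Y\asymp|g(0)|+\rho_{p',q'}(g')\asymp\rho_{p',q'}((zg)').$$
For polynomials $f,g$, the number $\langle fg,b\rangle_1$ is the Bergman pairing of $\mathcal H_bf$ with $\overline{(zg)'(\bar z)}$. So $\mathcal H_b$ is bounded exactly when (i) holds. By Corollary 1.3, this is equivalent to
$$\|f\,D^mb\|_{T^q_{p,-1/p}}\le C\|f\|_X,\qquad\|g\,D^mb\|_T\le C\|g\|_Y.\tag{3.11}$$

Test either (1.1) or the second inequality in (3.11) on $g=\psi_w^L$. By (3.1) and subharmonicity, each of them implies that $b$ is a Bloch function. We may therefore assume that $D^jb$ is bounded for each $j\ge1$. The first inequality in (3.11) is then automatic.

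By the Leibniz rule,
$$\Big|\,\delta\,D^{m-1}(g\,Rb)-|g|\,D^mb\,\Big|\le C_b\sum_{j=1}^mD^jg.$$
The $T$-norm of the right side is at most a constant times $\|g\|_Y$. Also
$$\|\delta\,D^{m-1}(g\,Rb)\|_T\asymp\rho_{p',q'}(g\,Rb)\asymp\rho_{p',q'}(g\,b').$$
Hence the second inequality in (3.11) is equivalent to (1.1). ∎

### 3.7. Proof of Corollary 1.5

Let $b_0$ and $b_\mu$ be the symbols of $\mathcal H$ and $\mathcal H_\mu$. By (2.4), $P_{1,m-1}(1+R)b_0=(1-z)^{-m}$. Since $|1-tz|\asymp1-t+|1-z|$, the Carleson condition gives
$$D^mb_\mu(z)\lesssim\int_0^1\frac{\delta_z^m\,d\mu(t)}{|1-tz|^{m+1}}\le\frac{C_\mu\,\delta_z^m}{|1-z|^m}\lesssim C_\mu\,D^mb_0(z).$$
Thus (ii) for $b_0$ implies (ii) for $b_\mu$, and Theorem 1.2 gives the first assertion. The second follows from $\mu([r,1))\le\int_0^1\psi_r^{2L}\,d\mu$. ∎

## 4. The norm of the Hilbert operator on $AT^q_p$

Let $\varphi_t(z)=(1-t)/(1-tz)$ for $0<t<1$. We use the following estimate of Diamantopoulos and Siskakis.

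**Lemma C** ([9]). *If $q\ge2$ and $F\in H^q$, then*
$$\Big\|\frac{F\circ\varphi_t}{1-tz}\Big\|_{H^q}\le t^{-1/q}(1-t)^{1/q-1}\|F\|_{H^q}.$$

We also use their path of integration, parametrized so that radii are carried into radii.

*Proof of Theorem 1.6.* Put
$$\nu=\frac1p+\frac1q,\qquad W(t)=t^{-\nu}(1-t)^{\nu-1},\qquad K=\int_0^1W(t)\,dt=\frac\pi{\sin\pi\nu}.$$
The hypotheses give $q\ge\max\{p,2\}$ and $\nu(p-1)\le1$. Polynomials are dense in $AT^q_p$, and the coefficients of $\mathcal Hf$ depend continuously on $f$ by [1, Proposition 1.2]. For the upper bound we may therefore take $f$ to be a nonzero polynomial.

Let $|z|=1$ and $0<r<1$. In $\mathcal Hf(rz)=\int_0^1f(\zeta)(1-rz\zeta)^{-1}d\zeta$, integrate along the path $\zeta=(1-t/r)/(1-tz)$, $0\le t\le r$. This gives
$$\mathcal Hf(rz)=\frac1r\int_0^r\frac{f(\varrho\,\varphi_t(z))}{1-tz}\,dt,\qquad\varrho=\frac{1-t/r}{1-t}.$$
The substitution $t=rs$ shows that $\int_0^rW\le Kr^{1-\nu}$. By Hölder's inequality and $\nu(p-1)\le1$,
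$$|\mathcal Hf(rz)|^p\le\frac{K^{p-1}}{r^2}\int_0^r\frac{|f(\varrho\,\varphi_t(z))|^p}{|1-tz|^p}\,W(t)^{1-p}\,dt.$$
For fixed $t$, the map $r\mapsto\varrho$ takes $(t,1)$ onto $(0,1)$, and $r^{-2}dr=\frac{1-t}t\,d\varrho$. Writing $U_f(\zeta)=\int_0^1|f(\varrho\zeta)|^pd\varrho$, we obtain
$$U_{\mathcal Hf}(z)\le K^{p-1}\int_0^1\frac{1-t}t\,\frac{U_f(\varphi_t(z))}{|1-tz|^p}\,W(t)^{1-p}\,dt.$$

The function $U_f$ is continuous on $\overline{\mathbb D}$ and positive on the circle. It is log-subharmonic, being an integral of log-subharmonic functions. Hence $U_f\le|F|^p$ in $\mathbb D$, where $F$ is the outer function with $|F|^p=U_f$ on the circle. Note that $\|F\|_{H^q}=\rho_{p,q}(f)$.

Apply Minkowski's inequality in $L^{q/p}$ and Lemma C. Since
$$\frac{1-t}t\;t^{-p/q}(1-t)^{p/q-p}=W(t)^p,$$
we conclude that $\rho_{p,q}(\mathcal Hf)^p\le K^p\rho_{p,q}(f)^p$.

For the lower bound we use, as in [10, 1], the functions $f_\alpha=(1-z)^{-\alpha}$ with $0<\alpha<\nu$. They belong to $AT^q_p$, and $\rho_{p,q}(f_\alpha)\to\infty$ as $\alpha\to\nu$ [1, Section 4]. The substitution $\zeta=1/(1+y)$ gives
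$$\mathcal Hf_\alpha(z)=\int_0^\infty\frac{y^{-\alpha}(1+y)^{\alpha-1}}{y+1-z}\,dy.$$
Without the factor $(1+y)^{\alpha-1}$, this integral equals $\frac\pi{\sin\pi\alpha}f_\alpha(z)$. Therefore
$$\Big|\mathcal Hf_\alpha(z)-\frac\pi{\sin\pi\alpha}f_\alpha(z)\Big|\le\int_0^\infty y^{-\alpha-1}\min\{y,1\}\,dy=\frac1{\alpha(1-\alpha)}.$$
Letting $\alpha\to\nu$ gives $\|\mathcal H\|\ge K$. ∎

**Remark 4.1.** Theorem 1.6 and [1] together show that $\mathcal H$ is bounded on $AT^q_p$ whenever $1/p+1/q<1$. By Corollary 1.5, throughout this range $\mathcal H_\mu$ extends boundedly from the polynomials exactly when $\mu$ is a Carleson measure. We have not determined the exact norm of $\mathcal H$ when $q<p(p-1)$.

## References

[1] T. Aguilar-Hernández, P. Galanopoulos and E. de la Rosa, *The Hilbert matrix on analytic tent spaces*, arXiv:2603.16826.

[2] N. Arcozzi, R. Rochberg, E. Sawyer and B. D. Wick, *Bilinear forms on the Dirichlet space*, Anal. PDE 3 (2010).

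[3] V. Božin and B. Karapetrović, *Norm of the Hilbert matrix on Bergman spaces*, J. Funct. Anal. 274 (2018).

[4] C. Cascante and J. Fàbrega, *Bilinear forms on weighted Besov spaces*, J. Math. Soc. Japan 68 (2016).

[5] C. Cascante and J. M. Ortega, *On a characterization of bilinear forms on the Dirichlet space*, Proc. Amer. Math. Soc. 140 (2012).

[6] W. S. Cohn and I. E. Verbitsky, *Factorization of tent spaces and Hankel operators*, J. Funct. Anal. 175 (2000).

[7] R. R. Coifman, Y. Meyer and E. M. Stein, *Some new function spaces and their applications to harmonic analysis*, J. Funct. Anal. 62 (1985).

[8] R. R. Coifman, R. Rochberg and G. Weiss, *Factorization theorems for Hardy spaces in several variables*, Ann. of Math. 103 (1976).

[9] E. Diamantopoulos and A. G. Siskakis, *Composition operators and the Hilbert matrix*, Studia Math. 140 (2000).

[10] M. Dostanić, M. Jevtić and D. Vukotić, *Norm of the Hilbert matrix on Bergman and Hardy spaces and a theorem of Nehari type*, J. Funct. Anal. 254 (2008).

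[11] M. Frazier and B. Jawerth, *A discrete transform and decompositions of distribution spaces*, J. Funct. Anal. 93 (1990).

[12] D. H. Luecking, *Embedding derivatives of Hardy spaces into Lebesgue spaces*, Proc. London Math. Soc. 63 (1991).

[13] V. G. Maz'ya and I. E. Verbitsky, *The Schrödinger operator on the energy space: boundedness and compactness criteria*, Acta Math. 188 (2002).

[14] Z. Nehari, *On bounded bilinear forms*, Ann. of Math. 65 (1957).

[15] J. M. Ortega and J. Fàbrega, *Pointwise multipliers and corona type decomposition in BMOA*, Ann. Inst. Fourier 46 (1996).

[16] J. M. Ortega and J. Fàbrega, *Holomorphic Triebel–Lizorkin spaces*, J. Funct. Anal. 151 (1997).

[17] J. Pau and R. Zhao, *Weak factorization and Hankel forms for weighted Bergman spaces on the unit ball*, Math. Ann. 363 (2015).

[18] A. Perälä, *Duality of holomorphic Hardy type tent spaces*, arXiv:1803.10584.

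[19] R. Rochberg and Z. Wu, *A new characterization of Dirichlet type spaces and applications*, Illinois J. Math. 37 (1993).

[20] K. Zhu, *Spaces of Holomorphic Functions in the Unit Ball*, Springer, 2005.

[21] *Weak factorization and Hankel forms for holomorphic Hardy type tent spaces*, preprint, arXiv:2612.14473.
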